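# Stable periodic motion carries the optimal current of many elastically coupled ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in large networks of weakly and elastically coupled ratchet maps, stable periodic orbits reach the largest current that any orbit can carry. This holds to any prescribed accuracy for every kick strength and all but countably many values of the dissipation. It holds exactly when the optimal current of one ratchet is a positive rational multiple of $2\pi$. The thresholds on the size $N$ and on the coupling $c$ do not depend on the network, and there are at least $(c_0/c)^{N-1}$ such attractors. We also prove that the stable structures in parameter space multiply as $N$ grows. For two particles, in contrast, every periodic orbit with the optimal current can be unstable.

**A chaotic ratchet may transport very little even though its phase space contains fast periodic orbits, because these orbits are unstable. We show that weak springs remove this obstacle. A weak spring stretched over many spatial periods exerts an almost constant force. In a network these forces add up to zero, so they create no bias, but they can hold each particle inside its own narrow window of stability. With enough particles, the whole network can then move periodically and stably at the best speed available to a single ratchet. A complementary bound shows that no motion of the network, regular or chaotic, does appreciably better.**

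## I. Introduction

Ratchets produce directed transport from forces of zero mean. For the dissipative ratchet map (RM), Celestino *et al.* [1] found numerically that large currents occur in the isoperiodic stable structures (ISSs), the parameter domains that support a stable periodic orbit. Da Silva, Manchein and Beims [2] extended this observation to two elastically coupled RMs. They also saw an ISS duplicate. They asked whether ISSs multiply when many ratchets are weakly coupled, and suggested that such devices would then combine nearly regular motion with an optimal current.

Several related effects are known. Elastic coupling of two driven particles can remove current reversals [3] and produce periodic running states [4]. Periodic perturbations multiply ISSs [5]. Two coupled quadratic maps at the accumulation of period doubling can have arbitrarily many stable orbits [6]. The closest work since Ref. [2] that we know is that of Hallier *et al.* [7]. They found numerically that periodic windows replicate in small rings of circle maps, through clusters oscillating out of phase. None of these works compares the stable currents with the supremum over all orbits.

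Here we make that comparison, with proofs that are uniform in the network. We borrow four techniques:

- comparison of sequences and minima of translates, from the theory of monotone recurrences [8];
- removal of cycles from pseudo-orbits, from rotation theory [9];
- continuation from the uncoupled limit, uniformly in the size [10];
- convexification by averaging, an elementary case of the Shapley–Folkman lemma [11].

Periodic orbits and resonance tongues of a single dissipative twist map were studied in Refs. [12,13].

Section II defines the model and derives the properties of one RM that we need. Section III proves the main theorem and the multiplication of ISSs. Section IV computes an optimal current explicitly and shows that two particles do not suffice. Section V concludes.

## II. Many coupled-ratchets model

We consider $N$ identical RMs with positions on the real line,

$$
p_i'=\gamma p_i+Kf(x_i)+c\sum_j w_{ij}(x_j-x_i),\qquad x_i'=x_i+p_i'. \tag{1}
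$$

Here $0<\gamma<1$, $K>0$, and $f$ is a nonzero real trigonometric polynomial of period $2\pi$ and zero mean. A *network* is a symmetric matrix $w_{ij}\ge0$ with connected graph and $\sum_jw_{ij}\le1$. The identical pair of Ref. [2] has $N=2$, $w_{12}=1$ and

$$
f(x)=\sin x+\tfrac12\cos2x=\tfrac34-\left(\sin x-\tfrac12\right)^2. \tag{2}
$$

Put $g=Kf$, $G=\max|g|$ and $\ell=\max|g'|$. We write the spring force as $-c(Lx)_i$. The Laplacian $L$ has norm at most $2$ in the maximum norm, and its range consists of the vectors with zero sum.

The current per particle of an orbit is

$$
J=\limsup_{n\to\infty}\frac1{nN}\sum_i(x_{i,n}-x_{i,0}).
$$

An orbit is periodic of *type* $(k,q)$ if $x_{i,n+q}=x_{i,n}+2\pi k$ for all $i,n$, so that $J=2\pi k/q$. It is a *sink* if all its multipliers lie inside the unit circle. Sinks are counted modulo time shifts and common translations by $2\pi$.

Let $v$ be the supremum of $J$ over all orbits of one uncoupled RM. Since $g$ has a zero, $v\ge0$. Throughout, *optimal* refers to a supremum over all orbits, whereas Refs. [1,2] use the word for large currents averaged over initial conditions. Transport in the negative direction is covered by replacing $f(x)$ with $-f(-x)$.

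### A. One RM under an external force

For a real sequence $x$, set $p_n=x_n-x_{n-1}$ and

$$
E_n(x)=x_{n+1}-(1+\gamma)x_n+\gamma x_{n-1}-g(x_n).
$$

This is the external force needed to make one RM follow $x$. Since $E_n$ increases with $x_{n\pm1}$,

$$
z\le x\ \text{ and }\ z_n=x_n\quad\Longrightarrow\quad E_n(z)\le E_n(x). \tag{3}
$$

Call $x$ an *$F$-path* if $E_n(x)\le F$ for all $n$. Looking at the largest momentum of a periodic $F$-path gives

$$
p_n\le(\max g+F)/(1-\gamma). \tag{4}
$$

For $F>-\max g$, let $W(F)$ be the supremum of the currents of periodic $F$-paths. This function is finite and nondecreasing. It is nonnegative, because resting at a maximum of $g$ is a path with force $-\max g<0$.

**Lemma 1.** *Let $0<\eta\le1$ and $R>0$.*

*(a) Suppose that $E_n(x)\le\eta$ for $a\le n<b$, and $p_n\le R$ for $a<n\le b$. Then, with $D$ depending only on $R$ and $\ell$,*
$$x_b-x_a\le(b-a)W(2\eta)+D\eta^{-2}.$$

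*(b) Some periodic $2\eta$-path has current at least $W(\eta)$.*

*Proof.* Round the positions to the nearest point of $s\mathbb Z$, with ties upward, where $2\pi/s=\lceil2\pi(2+\ell)/\eta\rceil$. Each $E_n$ changes by at most $(2+\ell)s\le\eta$. The rounded sequence is a walk in a directed graph. Its vertices are the grid states $(x\bmod2\pi,\ p)$, and its edges are the steps that need a force at most $2\eta$.

A closed walk defines a periodic $2\eta$-path, so $\sum[p_n-W(2\eta)]\le0$ along it. Remove closed subwalks until no state repeats. The remaining walk visits each of the $O(s^{-2})$ states with $0<p\le R+s$ at most once. States with $p\le0$ add nothing positive to the sum. This proves (a).

For (b) we may assume $W(\eta)>0$. Round periodic $\eta$-paths whose currents tend to $W(\eta)$, and split each into simple cycles. One cycle is at least as fast as the path it came from. By (4) and the preceding count, the displacement of a simple cycle is bounded above. Simple cycles with current at least $W(\eta)/2$ therefore have bounded length and only finitely many currents. The largest of these is at least $W(\eta)$. ∎

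The next lemma trades a decrease in dissipation for a force.

**Lemma 2.** *Let $\gamma<\gamma'<1$ and $\rho_0>0$. For all small $\eta>0$, every current $\rho\ge\rho_0$ of a periodic $\eta$-path for $\gamma$ is also the current of a periodic $(-\eta)$-path for $\gamma'$.*

*Proof.* Given such a path $x$, define

$$
z_n=\min\{x_{n+j}-2\pi l:\ j,l\in\mathbb Z,\ j\rho\ge2\pi l\}.
$$

The minimum exists because $x_n-n\rho$ takes finitely many values and $j\rho-2\pi l$ lies in a discrete subgroup of $\mathbb R$. The sequence $z$ has the same type as $x$, and it is an $\eta$-path by (3).

Let $T=\lceil2\pi/\rho_0\rceil$. Adding $(1,0)$ or $(T,1)$ to an admissible pair $(j,l)$ keeps it admissible. Hence $z_{n+1}\ge z_n$ and $z_{n+T}\ge z_n+2\pi$. The momenta $p_n$ of $z$ are thus nonnegative, and the least $t_n\ge0$ with $p_{n+t_n}\ge2\pi/T$ satisfies $t_n<T$.

Put $B=3+\ell$, $\sigma=2\pi(\gamma'-\gamma)/(TB)$ and $\tilde z_n=z_n-\sigma B^{-t_n}$. With $E'$ denoting $E$ at $\gamma'$,

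$$
E'_n(\tilde z)\le\eta-(\gamma'-\gamma)p_n-\sigma B^{-t_{n+1}}+(B-1)\sigma B^{-t_n}.
$$

If $t_n=0$, the right side is at most $\eta-\sigma$. Otherwise $t_{n+1}=t_n-1$, and it is at most $\eta-\sigma B^{-t_n}$. Any $\eta\le\sigma B^{-T}/2$ therefore works. ∎

### B. Stable windows at the edges of a tongue

Fix a type $(k,q)$. Taking extrema over the sequences of this type, define

$$
F^-=\min_x\max_nE_n(x),\qquad F^+=\max_x\min_nE_n(x).
$$

Both are attained. Indeed, a one-sided bound on $E$ bounds the momenta on one side, as in (4), and their sum over a period is fixed. This gives compactness modulo $2\pi$.

Let $S$ be the open set of constant forces under which one RM has a sink of type $(k,q)$.

**Lemma 3.** *(a) Both $F^-$ and $F^+$ lie in the closure of $S$. (b) If $k\ge0$, then $F^+>0$. (c) If $F^-\le0\le F^+$, the unforced RM has an orbit of type $(k,q)$.*

*Proof of (a).* We first show that, for a fixed force $F$, the orbits of type $(k,q)$ are isolated. Let $Z\subset\mathbb C^q$ be the analytic set where all $E_n=F$. On $Z$ we have $|g(x_n)|\le C(1+|x|)$. On the other hand, $|g|$ grows exponentially with the modulus of the imaginary part, uniformly in the real part. Hence $|\operatorname{Im}x|=O(\log(2+|x|))$ on $Z$, and $\operatorname{Re}\sum x_n^2\to+\infty$ at infinity in $Z$.

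The modulus of $\exp(-\sum x_n^2)$ therefore attains a maximum on each irreducible component of $Z$. By the maximum principle it is constant there. The component is then compact, and so it is a point.

Now let $y$ attain $F^-$. The $q\times q$ matrix $A=DE(y)$ is irreducible, with nonnegative off-diagonal entries. By the Perron–Frobenius theorem it has a simple real eigenvalue $\mu$ with positive right and left eigenvectors $r$ and $l$. If $\mu\ne0$, a small move along $-\mu r$ would lower every $E_n$. Thus $\mu=0$, and the range of $A$ is $l^\perp$.

This range contains, for each $j$, a vector equal to $-1$ at all $n\ne j$. If $E_j(y)<F^-$, a move along a preimage of that vector would lower $\max_nE_n$. Hence all $E_n(y)=F^-$. The same reasoning applies to $F^+$, and the rest of the proof covers both cases.

The vector $(1,\dots,1)$ is not in the range of $A$. So the nearby solutions of $E_n(x)=F$ form an analytic curve $(x(t),F(t))$, with $x(0)=y$ and $\dot x(0)=r$. The function $F(t)$ has an extremum at $0$. It is not constant, because orbits are isolated. Hence $\dot F>0$ for small $t$ of one sign. For such $t$, the positive periodic sequence $\xi=\dot x(t)$ satisfies

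$$
\xi_{n+1}-[1+\gamma+g'(x_n)]\xi_n+\gamma\xi_{n-1}=\dot F.
$$

The product of the two multipliers is $\gamma^q$, so at $t=0$ they are $1$ and $\gamma^q$. For small $t$ the homogeneous equation therefore has a positive solution $\zeta$ with $\zeta_{n+q}=\Lambda\zeta_n$ and $\Lambda$ near $1$.

The quantity $\omega_n=\zeta_n\xi_{n-1}-\zeta_{n-1}\xi_n$ obeys $\omega_{n+1}=\gamma\omega_n-\dot F\zeta_n$. Thus $\Lambda\omega_n=\omega_{n+q}<\gamma^q\omega_n$, which forces $\omega_n<0$. So $\zeta_n/\xi_n$ is strictly decreasing, and $\Lambda<1$. The other multiplier is near $\gamma^q$, and the orbit is a sink.

*Proof of (b).* For $k=0$, rest at a minimum of $g$. For $k>0$, note that the map $p'=p+g(x)$, $x'=x+p'$ is an exact area-preserving twist map, because $g$ has zero mean. By Aubry–Mather theory it has an orbit of type $(k,q)$ ordered like a rigid rotation, so that $x_{n+1}>x_n$ for all $n$ [14]. On this sequence $E_n=(1-\gamma)p_n>0$.

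*Proof of (c).* Take $y$ with all $E_n(y)\ge0$. After a translation by a multiple of $2\pi$, some $0$-path of the same type lies above $y$. Among such paths, let $z$ minimize $\sum_{n=1}^qz_n$. If $E_n(z)<0$, then $z_n>y_n$ by (3), and $z_n$ could be lowered slightly. Hence all $E_n(z)=0$. ∎

## III. Coupling of many identical RMs

Our main result is the following.

**Theorem 1.** *Fix $f$ and $K$, and let $\gamma\in(0,1)$ lie outside a certain countable set. For every $\varepsilon>0$ there are $N_0$ and $c_0>0$ such that, for every network and every $0<c\le c_0$:*

*(a) all orbits have $J\le v+\varepsilon$;*

*(b) if $N\ge N_0$, at least $(c_0/c)^{N-1}$ distinct sinks have $J\ge v-\varepsilon$.*

*If in addition $v/2\pi$ is a positive rational number, both statements hold with $\varepsilon=0$.*

We first bound the current, then construct the sinks, and finally match the two.

### A. Speed limit

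**Theorem 2.** *There are $C,c_1>0$, depending only on $g$ and $\gamma$, such that every orbit of every network with $0<c\le c_1$ has $J\le W(Cc^{1/3})$.*

*Proof.* Let $R=3(G+1)/(1-\gamma)$, take $D$ from Lemma 1, and set $\eta=[(R+D)c]^{1/3}$. For small $c$ we have $\eta\le1$. Consider the distances to a moving barrier,

$$
h_{i,n}=X+nW(2\eta)-x_{i,n},
$$

and put $Q_{i,n}=3(G+ch_{i,n})/(1-\gamma)$. Choose $X$ so large that $h_{i,0}>\eta/c$ and $p_{i,0}\le Q_{i,0}$ for all $i$. It suffices to show that no $h_{i,n}$ becomes negative. Suppose that this first happens at time $b$.

For $n<b$, the spring force on particle $i$ is

$$
c\sum_jw_{ij}(h_{i,n}-h_{j,n})\le ch_{i,n}.
$$

If $p_{i,n}\le Q_{i,n}$, it follows that

$$
p_{i,n+1}\le\frac{1+2\gamma}{3}\,Q_{i,n},\qquad Q_{i,n+1}\ge Q_{i,n}-\frac{3c}{1-\gamma}\,p_{i,n+1}.
$$

Take $c$ so small that $[1+3c/(1-\gamma)](1+2\gamma)\le3$. By induction, $p_{i,n}\le Q_{i,n}$ for all $n\le b$.

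Choose $i$ with $h_{i,b}<0$, and let $a-1$ be the last earlier time at which $h_i>\eta/c$. Its momentum is at most $R$ for $a\le n\le b$, and the force on it is at most $\eta$ for $a\le n<b$. In particular $h_{i,a}>\eta/c-R$. Lemma 1(a) now gives

$$
h_{i,b}\ge\eta/c-R-D\eta^{-2}=R(\eta^{-2}-1)\ge0,
$$

a contradiction. ∎

### B. Stabilization by internal forces

Fix a type $(k,q)$, with its set $S$ of stabilizing forces.

**Lemma 4.** *Let $I\subset S$ be compact. There are $C,c_1>0$, independent of the network, with the following property. For $0<c\le c_1$ and every $\phi\in I^N$ with zero sum, the network has a sink of type $(k,q)$ on which the spring force on particle $i$ stays within $Cc$ of $\phi_i$.*

*Proof.* Cover $I$ by finitely many compact intervals, each carrying a continuous branch of sinks. From this compact family choose a sink $y_i$ with force $\phi_i$. Solve $-cL\bar x=\phi$, and choose integers $\nu_i$ with $|2\pi\nu_i-\bar x_i|\le\pi$.

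We seek an orbit $x_{i,n}=2\pi\nu_i+y_{i,n}+\xi_{i,n}$, with $\xi$ of period $q$. Equation (1) becomes

$$
E_n(y_i+\xi_i)-E_n(y_i)=-c\,[L(2\pi\nu-\bar x+y_n+\xi_n)]_i. \tag{5}
$$

In the maximum norm, the right side is $O(c)$ at $\xi=0$ and has Lipschitz constant at most $2c$. The left side is $DE(y_i)\xi_i$ plus a quadratic remainder. The blocks $DE(y_i)$ have uniformly bounded inverses, since $1$ is not a multiplier anywhere in the compact family.

The contraction principle gives a solution $\xi=O(c)$, uniformly in the network. The right side of (5) is the spring force minus $\phi_i$, so this difference is $O(c)$.

By compactness again, there is one integer $t$ such that the $t$-th power of every monodromy matrix in the family has norm at most $1/2$. In the maximum norm over particles, the monodromy of the network differs from the block-diagonal one by $O(c)$. Its $t$-th power has norm at most $1/2+O(c)<1$. ∎

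**Theorem 3.** *If $F^-<0<F^+$, there are $N_0$ and $c_0>0$ such that every network with $N\ge N_0$ and $0<c\le c_0$ has at least $(c_0/c)^{N-1}$ sinks of type $(k,q)$.*

*Proof.* By Lemma 3(a), $S$ contains two intervals $[\phi_\pm-2\beta,\phi_\pm+2\beta]$ with $\phi_-<0<\phi_+$ and $\beta>0$. Let $I$ be their union.

Assign $\phi_-$ to some particles and $\phi_+$ to the others, so that the sum has modulus at most $\phi_+-\phi_-$. Subtract the mean. For $N\ge(\phi_+-\phi_-)/\beta$ this gives a zero-sum vector $\phi^0$ whose entries are within $\beta$ of $\phi_\pm$.

Let $P=\lfloor\beta/(3Cc)\rfloor$. Among the vectors in $\{0,\dots,P\}^N$, some value of the sum occurs at least

$$
\frac{(P+1)^N}{NP+1}\ge\left(\frac{P+1}2\right)^{N-1}\ge\left(\frac\beta{6Cc}\right)^{N-1}
$$

times. Subtracting one of these vectors from each of them yields as many zero-sum integer vectors $\psi$ with $|\psi_i|\le P$.

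Apply Lemma 4 to each $\phi^0+3Cc\,\psi\in I^N$. The resulting sinks are distinct, because their spring forces lie in disjoint sets. Take $c_0=\min\{c_1,\beta/(6C)\}$. ∎

The hypothesis holds for the type of every hyperbolic periodic orbit $y$ of one RM, including every saddle. Indeed, moving $y$ along $\pm DE(y)^{-1}(1,\dots,1)$ gives $F^-<0<F^+$. Thus the current of any saddle becomes a stable current of a large network.

### C. Optimal current

*Proof of Theorem 1.* For every $\gamma$,

$$
W_\gamma(0^-)\le v(\gamma)\le W_\gamma(0^+). \tag{6}
$$

The right inequality is Theorem 2 with $N=1$ and $c\to0$. For the left one, a periodic path with negative force and nonnegative current has $F^-<0<F^+$ by Lemma 3(b). Lemma 3(c) then gives an unforced orbit with that current.

Lemma 2 implies $W_\gamma(0^+)\le W_{\gamma'}(0^-)$ whenever $\gamma<\gamma'$. So $v$ is nondecreasing in $\gamma$, and the open intervals $(W_\gamma(0^-),W_\gamma(0^+))$ are pairwise disjoint. Only countably many are nonempty, and we exclude the corresponding $\gamma$. For each $\rho\in2\pi\mathbb Q$ we also exclude the endpoints of the possibly degenerate interval $\{\gamma:v(\gamma)=\rho\}$.

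For the remaining $\gamma$, the three numbers in (6) coincide. Theorem 2 then gives (a). There is also a periodic path with negative force and current at least $\max(0,v-\varepsilon)$. Lemma 3(b) and Theorem 3, applied to its type, give (b).

Finally, let $v/2\pi$ be a positive rational. By our exclusions, $v$ takes the same value at some $\gamma_1<\gamma$ and some $\gamma_2>\gamma$. We use Lemma 2 twice, with $\rho_0=v$ and $\eta$ small.

First, $W_\gamma(\eta)>v$ would imply $W_{\gamma_2}(0^-)>v$, contrary to (6). So $W_\gamma(\eta)\le v$, and Theorem 2 gives (a) with $\varepsilon=0$.

Second, Lemma 1(b) provides at $\gamma_1$ a periodic $\eta$-path with current at least $W_{\gamma_1}(\eta/2)\ge v$. Lemma 2 turns it into a path with negative force at $\gamma$. Lemma 3(b) and Theorem 3 give (b) with $\varepsilon=0$. ∎

### D. Multiplication of ISSs

For period one the stable domains can be written down. Fix the current $2\pi m$, with $m\in\mathbb Z$, and put

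$$
\tau=\frac{2\pi m(1-\gamma)}K,\qquad \Sigma=\{f(x):-2(1+\gamma)<Kf'(x)<0\}.
$$

Let $\Sigma_N$ be the set of averages of $N$ elements of $\Sigma$.

**Proposition 1.** *If $\tau\in\Sigma_N$, every network of size $N$ has a sink of type $(m,1)$ for all small $c>0$. Conversely, if such sinks exist along a sequence $c\to0$, then $\tau$ is an average of $N$ values $f(x_i)$ with $-2(1+\gamma)\le Kf'(x_i)\le0$.*

*Proof.* The multipliers of a period-one orbit solve $\lambda^2-(1+\gamma+\mu)\lambda+\gamma=0$, where $\mu$ runs over the eigenvalues of the symmetric matrix $\operatorname{diag}(Kf'(x_i))-cL$. Stability means that all $\mu\in(-2(1+\gamma),0)$.

For one forced RM this gives $S=K(\tau-\Sigma)$, so Lemma 4 proves the first statement. For the second, summing (1) over $i$ gives $\sum_if(x_i)=N\tau$. The diagonal entries of a symmetric matrix lie between its extreme eigenvalues. Passing to a convergent subsequence of the $x_i$ modulo $2\pi$ finishes the proof. ∎

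The force (2) has nondegenerate critical points, with critical values $3/4$, $1/2$ and $-3/2$. For large $K$, the set $\Sigma$ consists of three intervals of length $O(K^{-2})$ adjacent to these values. For fixed $N$ and large $K$, the set $\Sigma_N$ therefore splits into separate narrow bands, one at each of the numbers

$$
\tau=\frac{3n_1+2n_2-6n_3}{4N},\qquad n_1+n_2+n_3=N,\quad n_j\in\mathbb Z_{\ge0}.
$$

The numerator equals $2N+n_1-8n_3$. Coincidences arise only by repeating the move $(n_1,n_3)\mapsto(n_1+8,n_3+1)$, which is available when $n_1+n_3\le N-9$. The number of bands is thus

$$
\binom{N+2}2\quad(N\le8),\qquad \binom{N+2}2-\binom{N-7}2=9N-27\quad(N\ge9).
$$

The three bands of one ratchet become $6,10,15,\dots$ as particles are added. This answers the multiplication question of Ref. [2] affirmatively.

At fixed $K$ the bands eventually merge. By Theorem 3, every point of the wedge

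$$
-\tfrac32K<2\pi m(1-\gamma)<\tfrac34K
$$

supports sinks of type $(m,1)$ for large $N$ and small $c$. Outside the closed wedge no orbit of this type exists, since $\sum_if(x_i)=N\tau$.

## IV. Coupling of two identical RMs

We now take the force (2) and study transport in the negative direction. In the coordinate $\tilde x=-x-\pi/2$ this direction becomes positive, and the kick becomes $3K/2-H(\tilde x)$, where

$$
H(u)=K(1-\cos u)(2+\cos u)\ge K(1-\cos u).
$$

Write

$$
\frac{3K}{2(1-\gamma)}=2\pi m+\delta, \tag{7}
$$

with $m\ge1$ an integer and $0<\delta<2\pi$. Put $u_n=\tilde x_n-2\pi mn$ and $\Delta_n=u_n-u_{n-1}$. A particle under a force $\phi_n$ obeys

$$
\Delta_{n+1}=\gamma\Delta_n+(1-\gamma)\delta+\phi_n-H(u_n). \tag{8}
$$

### A. Exact value of the optimal current

**Proposition 2.** *Suppose that $K[1+\cos(\delta/2)]>\delta$. For small $c>0$, the most negative current of every network is exactly $-2\pi m$. For large $N$ it is carried by at least $(c_0/c)^{N-1}$ sinks.*

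*Proof.* Choose $0<\theta<\pi-\delta/2$ with $K(1-\cos\theta)>\delta$. By (4) and (8), a periodic $\eta$-path satisfies $\Delta_{n+1}\le\delta'-H(u_n)$, where $\delta'=\delta+\eta/(1-\gamma)$.

For small $\eta$, such a path moves backward from every point of an interval $[2\pi(j-1)+\theta,\,2\pi j-\theta]$. It cannot jump forward over this interval, since $\delta'<2\pi-2\theta$. So it never leaves a half-line $u\le2\pi j-\theta$, and $W(\eta)\le2\pi m$. Theorem 2 gives the bound on the current.

The sequence $u\equiv0$ is a path with the negative force $-(1-\gamma)\delta$. Lemma 3 then gives an orbit of one RM that attains the bound, and hence a synchronized orbit of any network. Theorem 3 gives the sinks. ∎

For large $K$, the hypothesis fails only when $2\pi-\delta=O(K^{-1/2})$.

Consider point A of Ref. [2], $(K,\gamma)=(7,0.52)$, where that work reports chaos and a current of about $0.03$ for one ratchet. Here $m=3$ and $\delta=21.875-6\pi<\pi$, so Proposition 2 applies. Large weakly coupled networks of these ratchets have sinks with current $-6\pi$ per particle, and no orbit is faster in that direction.

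### B. Instability of the optimal orbits

**Theorem 4.** *Fix $\gamma$ and $0<\delta<\pi$, and define $K$ by (7). Let $N=2$ and $w_{12}=1$. For all large $m$, and then all small $c>0$, every periodic orbit with the optimal current $-2\pi m$ has a multiplier outside the unit circle.*

*Proof.* On such an orbit, $u_1$ and $u_2$ are periodic sequences. All estimates below are independent of the period.

*The force varies slowly.* The difference $d=u_1-u_2$ satisfies

$$
d_{n+1}-(1+\gamma-2c)d_n+\gamma d_{n-1}=H(u_{2,n})-H(u_{1,n}).
$$

For small $c$ the characteristic roots lie in $(0,1)$, with $(1-\lambda_1)(1-\lambda_2)=2c$. Hence $|d_n|\le\max H/(2c)$, and the forces $\phi_{2,n}=-\phi_{1,n}=cd_n$ are bounded independently of $c$.

By (8), $|\Delta_{i,n}|\le C_K$ for a constant independent of $c$. So the forces change by $O(c)$ per step. Put $e_{i,n}=\delta+\phi_{i,n}/(1-\gamma)$. Iterating (8) backward and using $H\ge0$ gives

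$$
\Delta_{i,n+1}\le e_{i,n}-H(u_{i,n})+O(c),\qquad e_{1,n}+e_{2,n}=2\delta. \tag{9}
$$

*Each particle stays near one zero of $H$.* Fix $\bar e$ and $\theta>0$ with $2\delta<\bar e<2\pi-2\theta$. Take $K$ so large that $K(1-\cos\theta)>4\pi$.

Let particle 1 attain $\bar u=\max_{i,n}u_{i,n}$. Whenever it is within $C_K+2\pi$ of $\bar u$, we have $e_{1,n}\le\delta+O(c)\le\bar e$. Choose $j$ with $2\pi j-\theta<\bar u\le2\pi(j+1)-\theta$. As in Proposition 2, inequality (9) prevents this particle from leaving the half-line $u\le2\pi j-\theta$. Since it returns to $\bar u$, it never enters that half-line.

It therefore stays in an interval of length $2\pi$. A visit to $[2\pi j+\theta,\,2\pi(j+1)-\theta]$ would send it back by more than $2\pi$. Hence $|u_{1,n}-2\pi j|<\theta$ for all $n$.

Suppose that $e_{1,n}<2\delta-\bar e$ at some time. By (9) and slow variation, particle 1 would then move backward by at least $(\bar e-2\delta)/2$ per step, for a number of steps that diverges as $c\to0$. This contradicts its confinement. Thus $e_{2,n}\le\bar e$ at all times, and the same argument confines particle 2.

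*Confinement implies instability.* Now $d_n$ varies by less than $4\theta$. So $e_{i,n}=e_i+O(c)$, with constants satisfying $e_1+e_2=2\delta$ and $|e_i|\le2\pi$. Take $c$ so small that these errors are below $K^{-1/2}$, and measure each $u_i$ from its zero of $H$. From here on, the implied constants are independent of $K$.

Equation (8) first gives $H(u_{i,n})=O(1)$, whence $u_{i,n}=O(K^{-1/2})$. Used again, it gives $H(u_{i,n})=(1-\gamma)e_i+O(K^{-1/2})$. Since $H'(u)^2=6KH(u)[1+O(u^2)]$,

$$
H'(u_{i,n})^2=\Theta^2\left[6e_i/\delta+O(K^{-1/2})\right],\qquad\Theta=\sqrt{K(1-\gamma)\delta}.
$$

Relabel the particles so that $e_1\le e_2$. For large $K$ there are two cases:

- if $e_1\ge\delta/2$, then $|H'(u_{i,n})|\ge\Theta$ for both particles;
- if $e_1<\delta/2$, then $|H'(u_{1,n})|\le2\Theta$ and $|H'(u_{2,n})|\ge\frac52\Theta$.

In the maximum norm, a solution of the linearized equations with $\|\xi_{n-1}\|\le\|\xi_n\|$ satisfies

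$$
|\xi_{i,n+1}+H'(u_{i,n})\xi_{i,n}|\le4\|\xi_n\|.
$$

Start from $\xi_{-1}=0$ and $\xi_0=(0,1)$, and let $\Theta\ge16$. In the second case the second component remains the larger one, because $\frac52\Theta-4\ge2\Theta+4$. In both cases induction gives $\|\xi_{n+1}\|\ge12\|\xi_n\|$. ∎

The threshold on $m$ is uniform for $\delta$ in compact subintervals of $(0,\pi)$. At fixed $\gamma$, Theorem 4 therefore applies to a set of kick strengths of asymptotic density $1/2$.

## V. Conclusions

The link between optimal currents and stable periodic motion, observed numerically for one and two ratchets [1,2], holds as a theorem for large weakly coupled networks. Apart from countably many values of the dissipation, sinks approach the supremum of the current over all orbits, and they attain it when $v/2\pi$ is a positive rational. Their number is at least exponential in $N$ and diverges as $c\to0$. The period-one ISSs multiply with $N$ and then fill the whole wedge in which their current is possible.

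The condition on the size cannot be dropped from the exact statement. For about half of the large kick strengths, two weakly coupled particles have no sink with the optimal negative current, while large networks do.

These results concern the existence of attractors. Each sink has an open basin, but we have not estimated its size. Whether typical initial conditions reach the optimal sinks, which is the stronger reading of the suggestion in Ref. [2], remains open. We have also not treated unequal ratchets, noise, or the particular period-two duplication seen there at $c\approx0.1$.
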